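\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\KL}[2]{H(#1\,|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sinkhorn's Algorithm Converges at the Optimal Rate\\ under Isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Sinkhorn's algorithm for entropic optimal transport between a distribution $\mu=e^{-f}$ on $\R^n$ and a second distribution $\nu$, with regularization $\eps$.
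For the quadratic cost, we prove exponential convergence in Kullback-Leibler (KL) divergence for every $\eps>0$ when $\mu$ satisfies a log-Sobolev inequality, $f$ has bounded Hessian, and $\nu$ is sub-Gaussian.
Neither marginal needs to be logconcave or compactly supported, and $\nu$ may be singular.
For small $\eps$, each iteration contracts the KL divergence by a factor $1-\Omega(\eps/\sqrt n)$, which is optimal in both $\eps$ and $n$.
For Lipschitz semiconcave costs, we prove a dimension-free factor $1-\Omega(\eps)$ under a Poincar\'e inequality and a lower bound on the Hessian of $f$, for arbitrary $\nu$ and from the first iteration.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

Optimal transport is a basic tool for comparing probability distributions, and in applications it is usually computed with entropic regularization~\cite{Cut13,PC19}.
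Given distributions $\mu,\nu$, a cost $c$, and $\eps>0$, the problem is
\begin{align}\label{Eq:EOT}
\min_{\pi\in\Pi(\mu,\nu)}\ \E_\pi[c]+\eps\,\KL{\pi}{\mu\otimes\nu},
\end{align}
where $\Pi(\mu,\nu)$ is the set of couplings and $H$ is the Kullback-Leibler (KL) divergence.
The minimizer $\pi^*$ is also called the static Schr\"odinger bridge.
In uses such as generative modeling~\cite{DTHD21}, the cost is quadratic, the dimension is high, and the marginals are often unbounded and far from logconcave.

In this paper we study Sinkhorn's algorithm~\cite{Sin67}, the standard method for~\eqref{Eq:EOT}.
It produces joint distributions $\pi_0,\pi_1,\dots$ by fitting the two marginals in turn.
We say it \emph{has rate $\gamma$} if $\KL{\pi^*}{\pi_k}\le(1-\gamma)^k\KL{\pi^*}{\pi_0}$ for all $k$.
Since~\eqref{Eq:EOT} approximates optimal transport only when $\eps$ is small, the main question is how $\gamma$ depends on $\eps$.
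For Gaussian marginals the rate is of order $\eps$~\cite{CDV24}, so this is the best one can hope for.

For bounded costs, classical arguments give a rate that is exponentially small in $1/\eps$~\cite{FL89,CGP16,Car22}.
There are very general bounds that are polynomial in $1/\eps$, but they decay only polynomially in $k$~\cite{AWR17,Leg21,GN22}.
For smooth positive densities on the torus, Berman~\cite{Ber20} identified $1/\eps$ as the natural time scale of the algorithm.
For the quadratic cost on $\R^n$, exponential convergence was obtained for weakly logconcave marginals when $\eps$ is large~\cite{CDG23}, and for marginals whose tails are lighter than Gaussian~\cite{Eck25}.

The two works closest to ours prove rates that are polynomial in $\eps$.
Chizat, Delalande and Va\v{s}kevi\v{c}ius~\cite{CDV24} treat bounded semiconcave costs.
They obtain a rate of order $\eps^2$ when $\mu$ has bounded log-density on a convex set, and of order $\eps$ under further hypotheses, for instance for compactly supported logconcave $\mu$ and the quadratic cost.
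Chiarini, Conforti, Greco and Tamanini~\cite{CCGT24} allow unbounded costs, and reduce exponential convergence to a transport inequality and a uniform bound on the Hessian of the dual potentials.
This gives a rate of order $\eps$ for suitable logconcave marginals, and exponential convergence in several other cases, including weakly logconcave marginals.
However, a Hessian bound that is uniform in $\eps$ forces the limiting transport map to be Lipschitz, and without convexity this map need not even be continuous.
Does Sinkhorn's algorithm still converge exponentially, and at a rate of order $\eps$, when there is neither convexity nor compactness?

A similar question for sampling was answered by Vempala and Wibisono~\cite{VW19}.
They showed that in the analysis of the Unadjusted Langevin Algorithm, strong logconcavity can be replaced by a log-Sobolev inequality (LSI) and a bounded Hessian.
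Our first result is that the same two hypotheses, placed on only one marginal, are enough for Sinkhorn's algorithm.
We call $\mu=e^{-f}$ \emph{$L$-smooth} if $f\in C^2(\R^n)$ and $-LI\preceq\nabla^2f\preceq LI$.
The \emph{standard initialization} is the one with zero dual potential (see Section~\ref{Sec:Sinkhorn}).

\begin{theorem}\label{Thm:Main}
Let $c(x,y)=\frac12\|x-y\|^2$, and let $\mu,\nu$ be distributions on $\R^n$ with mean zero.
Suppose $\mu$ satisfies LSI with constant $\alpha>0$ and is $L$-smooth, and let $\kappa=L/\alpha$.
Suppose
\begin{align}\label{Eq:Tail}
\E_\nu\big[e^{\alpha\|Y\|^2/4}\big]\le e^{n/2}.
\end{align}
Then for every $\eps>0$, Sinkhorn's algorithm with the standard initialization satisfies
\begin{align*}
\KL{\pi^*}{\pi_k}\le(1-\gamma)^k\,\KL{\pi^*}{\pi_0},
\qquad
\gamma=\frac{\min\{\alpha\eps,1\}}{250\,\kappa^{3/2}\sqrt{n+\kappa}},
\end{align*}
and $\KL{\pi^*}{\pi_0}\le\frac{2n}{\alpha\eps}$.
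\end{theorem}

Thus for $\eps\le1/\alpha$, the error falls below $\delta$ after $O\big(\frac{\kappa^{3/2}\sqrt{n+\kappa}}{\alpha\eps}\log\frac{2n}{\alpha\eps\delta}\big)$ iterations.
Centering the marginals only translates $\pi^*$.
Condition~\eqref{Eq:Tail} holds if $\nu$ also satisfies LSI with constant $\alpha$, and it holds for every sub-Gaussian $\nu$ after decreasing $\alpha$.
In particular, $\nu$ may be discrete, or a mixture of well-separated components.
To our knowledge, exponential convergence for all $\eps$ was not known under these hypotheses at any rate.

Our second result concerns Lipschitz costs.
Here the Poincar\'e inequality is enough, $\nu$ is arbitrary, and the dimension does not appear.
We call $\mu=e^{-f}$ \emph{$L$-semi-logconcave} if $f+\frac L2\|\cdot\|^2\colon\R^n\to\R\cup\{+\infty\}$ is convex.
A function $h$ is \emph{$\lambda$-semiconcave} if $h-\frac\lambda2\|\cdot\|^2$ is concave.
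Throughout, $L,\lambda\ge0$.

\begin{theorem}\label{Thm:Poincare}
Suppose $\mu$ satisfies the Poincar\'e inequality with constant $\alpha>0$ and is $L$-semi-logconcave.
Suppose $c(\cdot,y)$ is $R$-Lipschitz and $\lambda$-semiconcave on $\R^n$ for every $y$.
Then for every $\nu$ with $c(0,\cdot)\in L^1(\nu)$, every $\eps>0$, and every initialization with integrable potentials,
\begin{align*}
\KL{\pi^*}{\pi_k}\le\Big(1+\frac\eps K\Big)^{-k}\KL{\pi^*}{\pi_0},
\qquad
K=\Big(1+\sqrt{1+L/\alpha}\Big)\frac{R}{\sqrt\alpha}+\frac\lambda\alpha.
\end{align*}
\end{theorem}

The conclusion is stable under bounded perturbation and fine discretization of $\mu$ (Corollary~\ref{Cor:Perturb}).
For Lipschitz semiconcave costs and densities bounded above and below on a convex body, it therefore improves the general rate $\eps^2$ of~\cite{CDV24} to the optimal order $\eps$.
For logconcave $\mu$ and the quadratic cost, it replaces the size of the support of $\mu$ by the Poincar\'e constant.

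We also show that the factor $\eps/\sqrt n$ in Theorem~\ref{Thm:Main} cannot be improved, that LSI cannot be weakened there to the Poincar\'e inequality, and that semi-logconcavity cannot be dropped from Theorem~\ref{Thm:Poincare}; see Theorem~\ref{Thm:Lower}.

Our proofs adapt the method of~\cite{VW19}.
That method embeds one step of the algorithm in a continuous path, differentiates KL divergence along the path, and compares the result with the Langevin dynamics.
Isoperimetry enters twice: it makes the Langevin dynamics dissipate, and it bounds the error term by a change of measure.
For Sinkhorn's algorithm, we move the incorrect marginal continuously to its target.
The second derivative of KL divergence along this path is controlled by the spectral gap of a Gibbs sampler.
When we compare this Gibbs sampler with the Langevin dynamics for $\mu$, the Hessian of the dual potential appears.
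We integrate it by parts instead of bounding it, and absorb what remains using LSI.

Section~\ref{Sec:Review} reviews isoperimetry and Sinkhorn's algorithm, and Section~\ref{Sec:OneStep} analyzes one step.
We treat LSI in Section~\ref{Sec:LSI}, the Poincar\'e inequality in Section~\ref{Sec:PI}, and lower bounds in Section~\ref{Sec:Lower}.
The proofs are collected in Section~\ref{Sec:Proofs}, and Section~\ref{Sec:Disc} lists some questions that remain.

\section{Review of isoperimetry and Sinkhorn's algorithm}
\label{Sec:Review}

This section fixes notation and collects standard facts.

\subsection{KL divergence}

The {\bf KL divergence} is $\KL{\rho}{\nu}=\E_\rho[\log\frac{d\rho}{d\nu}]$ if $\rho\ll\nu$, and $+\infty$ otherwise.
We use its chain rule, the data processing inequality, and its lower semicontinuity under weak convergence.
For $F\ge0$, let $\Ent_\mu(F)=\E_\mu[F\log F]-\E_\mu[F]\log\E_\mu[F]$.
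The Donsker--Varadhan formula gives the change of measure inequality
\begin{align}\label{Eq:DV}
\E_\mu[Fh]\le\Ent_\mu(F)+\E_\mu[F]\,\log\E_\mu[e^h].
\end{align}

\subsection{Isoperimetry and the Langevin dynamics}

A distribution $\mu$ on $\R^n$ satisfies {\bf LSI}, respectively the {\bf Poincar\'e inequality}, with constant $\alpha$ if for all locally Lipschitz $g\in L^2(\mu)$,
\begin{align*}
\Ent_\mu(g^2)\le\frac2\alpha\,\E_\mu[\|\nabla g\|^2],
\qquad\text{respectively}\qquad
\Var_\mu(g)\le\frac1\alpha\,\E_\mu[\|\nabla g\|^2].
\end{align*}
LSI implies the Poincar\'e inequality with the same constant.
If $\mu$ has mean zero, it also implies $\E_\mu[e^{\ip\theta X}]\le e^{\|\theta\|^2/2\alpha}$ for all $\theta$; see~\cite{BGL14}.
Averaging over $\theta\sim\N(0,\frac\alpha2I)$ gives
\begin{align}\label{Eq:TailMu}
\E_\mu\big[e^{\alpha\|X\|^2/4}\big]\le2^{n/2}\le e^{n/2}.
\end{align}

The Langevin dynamics for $\mu=e^{-f}$ has {\bf generator} $\Lg u=\Delta u-\ip{\nabla f}{\nabla u}$.
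It satisfies $\E_\mu[g\,\Lg u]=-\E_\mu[\ip{\nabla g}{\nabla u}]$ for $g\in C^1$ and $u\in C_c^\infty$.
The next lemma is the basis of the $L^2$ method for variance inequalities; see for example~\cite{CFM04,BC13}.

\begin{lemma}\label{Lem:Bochner}
Suppose $\mu=e^{-f}$ satisfies the Poincar\'e inequality with constant $\alpha$, where $f\in C^2(\R^n)$ and $\nabla^2f\succeq-LI$.
Let $\kappa=L/\alpha$.
Then for all $u\in C_c^\infty(\R^n)$,
\begin{align*}
\E_\mu[\|\nabla u\|^2]\le\frac1\alpha\,\E_\mu[(\Lg u)^2],
\qquad
\E_\mu[\|\nabla^2u\|_\HS^2]\le(1+\kappa)\,\E_\mu[(\Lg u)^2].
\end{align*}
Moreover, the functions $\Lg u$ are dense in the mean-zero subspace of $L^2(\mu)$.
\end{lemma}

We recall the short proof in Section~\ref{Pf:Bochner}.

\subsection{Sinkhorn's algorithm}
\label{Sec:Sinkhorn}

Let $\mu$ be a distribution on $\R^n$ and $\nu$ a distribution on a Polish space $\Y$.
We always assume $c$ is Borel and $|c(x,y)|\le c_1(x)+c_2(y)$ for some $c_1\in L^1(\mu)$, $c_2\in L^1(\nu)$.
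This holds in all our theorems.
Then~\eqref{Eq:EOT} has a unique minimizer, and
\begin{align*}
\pi^*=e^{-(c(x,y)+\varphi^*(x)+\psi^*(y))/\eps}\,\mu\otimes\nu
\end{align*}
for some potentials $\varphi^*\in L^1(\mu)$ and $\psi^*\in L^1(\nu)$; see~\cite{Csi75,Nutz}.

Starting from a function $\psi_0$, {\bf Sinkhorn's algorithm} computes
\begin{align}\label{Eq:Sinkhorn}
\varphi_k(x)=\eps\log\E_\nu\big[e^{-(c(x,Y)+\psi_k(Y))/\eps}\big],
\qquad
\psi_{k+1}(y)=\eps\log\E_\mu\big[e^{-(c(X,y)+\varphi_k(X))/\eps}\big].
\end{align}
We assume that $\psi_0\in L^1(\nu)$ and $\varphi_0\in L^1(\mu)$.
The standard initialization is $\psi_0=0$.
The iterates are
\begin{align*}
\pi_k=e^{-(c+\varphi_k+\psi_k)/\eps}\,\mu\otimes\nu,
\qquad
\pi_{k+1/2}=e^{-(c+\varphi_k+\psi_{k+1})/\eps}\,\mu\otimes\nu.
\end{align*}
The marginals of $\pi_k$ are $(\mu,\nu_k)$ and those of $\pi_{k+1/2}$ are $(\mu_k,\nu)$, where
\begin{align}\label{Eq:Marginals}
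\frac{d\nu_k}{d\nu}=e^{(\psi_{k+1}-\psi_k)/\eps},
\qquad
\frac{d\mu_k}{d\mu}=e^{(\varphi_{k+1}-\varphi_k)/\eps}.
\end{align}
Adding a function of $x$ to the cost does not change $\pi_k$, and a function of $y$ can be moved between $c$ and $\psi_0$.
So the quadratic cost with $\psi_0=0$ gives the same iterates as $c(x,y)=-\ip xy$ with $\psi_0(y)=\frac12\|y\|^2$.

\begin{lemma}\label{Lem:Descent}
For every $k\ge0$, we have $\KL{\mu\otimes\nu}{\pi_k}<\infty$, the coupling $\pi^*$ minimizes $\KL{\cdot}{\pi_k}$ over $\Pi(\mu,\nu)$, and
\begin{align*}
\KL{\pi^*}{\pi_{k+1}}\le\KL{\pi^*}{\pi_k}-\KL{\nu}{\nu_k}.
\end{align*}
\end{lemma}

This classical fact is proved in Section~\ref{Pf:Descent}.
The quantity $\KL{\pi^*}{\pi_k}$ controls the other usual measures of error.
It bounds the marginal error $\KL{\nu}{\nu_k}$, and $\eps\KL{\pi^*}{\pi_k}$ is the suboptimality of $(\varphi_k,\psi_k)$ in the dual of~\eqref{Eq:EOT}.

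\section{One step of Sinkhorn's algorithm}
\label{Sec:OneStep}

By Lemma~\ref{Lem:Descent}, the algorithm has rate $\gamma$ as soon as $\KL{\nu}{\nu_k}\ge\gamma\KL{\pi^*}{\pi_k}$ for all $k$.
In this section we reduce this inequality to an estimate on the Langevin generator.

\subsection{KL divergence along the interpolation}

We call $\pi$ a {\bf Gibbs coupling} if its first marginal is $\mu$ and, for some $\sigma$-finite measure $w$ on $\Y$,
\begin{align*}
\pi(dy\,|\,x)=\frac{e^{-c(x,y)/\eps}\,w(dy)}{Z(x)},\qquad 0<Z(x)<\infty\quad\text{for $\mu$-a.e.\ }x.
\end{align*}
Both $\pi^*$ and $\pi_k$ are Gibbs couplings.
A Gibbs coupling with second marginal $\rho$ has {\bf spectral gap} at least $\gamma$ if for all bounded measurable $g\colon\Y\to\R$,
\begin{align}\label{Eq:Gap}
\gamma\,\Var_\rho(g)\le\E_\mu\big[\Var_\pi(g(Y)\,|\,X)\big].
\end{align}
This is the spectral gap of the Gibbs sampler that draws $X$ given $Y$ and then $Y$ given $X$.
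The gap of $\pi^*$ governs the linearization of the algorithm at its limit.
The next lemma turns a gap that is uniform over a class of couplings into a global inequality with the same constant.

\begin{lemma}\label{Lem:OneStep}
Let $V\colon\Y\to[1,\infty)$ be measurable and $B\ge1$.
Suppose every Gibbs coupling under which $V(Y)$ is bounded and has mean at most $2B$ has spectral gap at least $\gamma>0$.
Let $\pi$ be a Gibbs coupling with $\KL{\mu\otimes\nu}{\pi}<\infty$, whose second marginal $\rho$ is equivalent to $\nu$.
If $\E_\rho[V]\le B$ and $\E_\nu[V]\le B$, then
\begin{align*}
\inf_{\pi'\in\Pi(\mu,\nu)}\KL{\pi'}{\pi}\le\frac1\gamma\,\KL{\nu}{\rho}.
\end{align*}
In particular, if $\E_\nu[V]\le B$ and $\E_{\nu_k}[V]\le B$ for all $k$, then Sinkhorn's algorithm has rate $\gamma$.
\end{lemma}

The proof is in Section~\ref{Pf:OneStep}.
It is important that we interpolate the marginals linearly, and not the potentials.
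The moment bound is then preserved along the path, and the second derivatives of the two KL divergences can be compared directly.
Deriving an entropy inequality from a variance inequality for all tilts is an idea familiar from entropic independence~\cite{AJKPV22,CE22}.
The conclusion is also related to relative strong convexity in the mirror descent view of the algorithm~\cite{Leg21,AKL22}.

\begin{example}
Let $\mu=\nu=\N(0,I)$ with the quadratic cost.
Then $\pi^*$ is Gaussian with correlation $r\in(0,1)$ solving $1-r^2=\eps r$, and its spectral gap is $\gamma=1-r^2\approx\eps$.
Let $\pi$ be the law of $(X,Y+v)$ for $(X,Y)\sim\pi^*$.
Then $\KL{\nu}{\rho}=\frac12\|v\|^2$ and $\KL{\pi^*}{\pi}=\frac1{2\gamma}\|v\|^2$, so their ratio is exactly the spectral gap.
\end{example}

\subsection{Comparison with the Langevin dynamics}

For a Gibbs coupling $\pi$, let $T(x)=-\E_\pi[\nabla_xc(x,Y)\,|\,X=x]$.
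When $c(x,y)=-\ip xy$, this is the entropic transport map $\E_\pi[Y\,|\,X=x]$.

\begin{lemma}\label{Lem:Compare}
Let $\mu$ be as in Lemma~\ref{Lem:Bochner} and let $\pi$ be a Gibbs coupling.
Suppose that for $y$ in a set of full $w$-measure, $c(\cdot,y)$ is $C^2$, its first and second derivatives are uniformly bounded, and $\nabla_x^2c\preceq\lambda I$.
Suppose
\begin{align}\label{Eq:Error}
\E_\mu\big[\|T\|^2\,\|\nabla u\|^2\big]\le S^2\,\E_\mu[(\Lg u)^2]\qquad\text{for all }u\in C_c^\infty(\R^n).
\end{align}
Then $\pi$ has spectral gap at least $\frac{\eps}{\eps+K}$, where $K=(1+\sqrt{1+\kappa})\,S+\frac\lambda\alpha$.
\end{lemma}

The proof is in Section~\ref{Pf:Compare}.
Note that~\eqref{Eq:Error} involves only the size of $T$, and not its derivative, which can be of order $1/\eps$.
On compact convex domains, variance inequalities of this kind were derived from the Brascamp--Lieb and Pr\'ekopa--Leindler inequalities in~\cite{DM23,Del22,CDV24}.

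\section{Convergence of Sinkhorn's algorithm under LSI}
\label{Sec:LSI}

In this section $\Y=\R^n$ and $c(x,y)=-\ip xy$.
We verify the hypotheses of Lemma~\ref{Lem:OneStep} with $V(y)=e^{\|y\|^2/s^2}$ for a suitable $s$.

\subsection{Spectral gap under LSI}

The map $T$ is unbounded in general, but LSI lets us absorb it.
The corresponding step in~\cite{VW19} bounds $\E_\rho[\|\nabla f\|^2]$ through Talagrand's inequality.
We use~\eqref{Eq:DV}, as in the extension of that analysis in~\cite{CELSZ22}.

\begin{lemma}\label{Lem:GapLSI}
Suppose $\mu$ satisfies LSI with constant $\alpha$ and is $L$-smooth.
Let $\pi$ be a Gibbs coupling under which $Y$ is bounded and $\E_\pi[e^{\|Y\|^2/s^2}]\le e^D$.
Then $\pi$ has spectral gap at least $\frac\eps{\eps+K}$, where
\begin{align*}
K=(1+\sqrt{1+\kappa})\,s\,\sqrt{\frac{D+2+2\kappa}{\alpha}}.
\end{align*}
\end{lemma}

The proof is in Section~\ref{Pf:GapLSI}.

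\subsection{Tails of the iterates}

It remains to show that the marginals $\nu_k$ are sub-Gaussian, uniformly in $k$ and as $\eps\to0$.
For this we use a monotone quantity whose scale $\tau$ need not shrink with $\eps$.

\begin{lemma}\label{Lem:Monotone}
For every $\tau\ge\eps$, the sequence $\E_\mu[e^{(\varphi_k-\varphi^*)/\tau}]$ is nonincreasing in $k$.
\end{lemma}

\begin{lemma}\label{Lem:Tails}
Assume the hypotheses of Theorem~\ref{Thm:Main} with $\alpha=1$.
Let $\tau=\max\{4,\eps\}$ and $s=12\kappa\tau$.
Then $\kappa\ge1$, and $\E_{\nu_k}[e^{\|Y\|^2/s^2}]\le2e^n$ for all $k\ge0$.
\end{lemma}

These lemmas are proved in Sections~\ref{Pf:Monotone} and~\ref{Pf:Tails}.
Lemma~\ref{Lem:Tails} is the only place where the upper bound on $\nabla^2f$ is needed.
Theorem~\ref{Thm:Main} follows from Lemmas~\ref{Lem:OneStep},~\ref{Lem:GapLSI} and~\ref{Lem:Tails}; see Section~\ref{Pf:Main}.

\section{Convergence of Sinkhorn's algorithm under Poincar\'e}
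\label{Sec:PI}

When the cost is Lipschitz in $x$, the map $T$ is bounded, and all Gibbs couplings share one bound on the gap.

\begin{lemma}\label{Lem:GapPI}
Suppose $\mu$ satisfies the Poincar\'e inequality with constant $\alpha$, and $c(\cdot,y)$ is $R$-Lipschitz for every $y$.
\begin{enumerate}
\item Every Gibbs coupling has spectral gap at least $\frac{\alpha\eps^2}{\alpha\eps^2+R^2}$.
\item If also $\mu$ is $L$-semi-logconcave and each $c(\cdot,y)$ is $\lambda$-semiconcave, then every Gibbs coupling has spectral gap at least $\frac\eps{\eps+K}$, with $K$ as in Theorem~\ref{Thm:Poincare}.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{Pf:GapPI}.
Theorem~\ref{Thm:Poincare} is part~2 combined with Lemma~\ref{Lem:OneStep} for $V\equiv1$ and $B=1$.
In the same way, part~1 shows that the Poincar\'e inequality alone gives the rate $\frac{\alpha\eps^2}{\alpha\eps^2+R^2}$.

\begin{example}\label{Ex:Logconcave}
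Let $\mu$ be logconcave, let $\nu$ be supported in the ball of radius $R$, and let the cost be quadratic.
Theorem~\ref{Thm:Poincare} applies to $c(x,y)=-\ip xy$ with $L=\lambda=0$, so $K=2R/\sqrt\alpha$.
Klartag's bound~\cite{Kla23} gives $K=O(R\sqrt{\|\Cov_\mu\|_{\mathrm{op}}\log n})$, and the recent proof of the Kannan--Lov\'asz--Simonovits conjecture presented in~\cite{BKL26} removes the logarithm.
\end{example}

The spectral gap is stable under perturbations of $\mu$ that destroy all regularity.

\begin{corollary}\label{Cor:Perturb}
Let $\mu,\nu,c,K$ be as in Theorem~\ref{Thm:Poincare}.
Let $\mu'$ be a distribution with $a\le\frac{d\mu'}{d\mu}\le Ma$ for some $a>0$.
Let $\tilde\mu$ be a distribution that can be coupled with $\mu'$ so that the two points are at distance at most $h\ge0$.
Then Sinkhorn's algorithm for $(\tilde\mu,\nu)$ has rate
\begin{align*}
\frac{e^{-4Rh/\eps}}{M}\cdot\frac{\eps}{\eps+K}.
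\end{align*}
\end{corollary}

The proof is in Section~\ref{Pf:Perturb}.
For example, the uniform distribution on a convex body of diameter $d$ has $L=0$ and $\alpha\ge4/d^2$~\cite{PW60}.
So any density on the body whose values differ by a factor at most $M$ gives the rate $\frac{\eps}{M(\eps+Rd+\lambda d^2)}$.
Rounding it to a grid whose cells have diameter $\eps/R$ costs only a constant factor, so the bound also applies to the resulting finite matrix scaling problem.

\section{Optimality of the rates}
\label{Sec:Lower}

In this section the cost is quadratic.
We write $\Gamma=\lim_{k\to\infty}\KL{\pi^*}{\pi_{k+1}}/\KL{\pi^*}{\pi_k}$ for the asymptotic contraction factor.
When this limit exists, any valid rate satisfies $\gamma\le1-\Gamma$.

\begin{theorem}\label{Thm:Lower}
In each of the following cases $\Gamma$ exists and obeys the stated bound.
\begin{enumerate}
\item Let $n\ge2$ and $\mu=\N(0,I)$. There is a mean-zero $\nu$ satisfying~\eqref{Eq:Tail} with $\alpha=1$ such that, for all sufficiently small $\eps$, the standard initialization gives $\Gamma\ge1-18\eps/\sqrt n$.
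\item Let $\mu\propto e^{-\sqrt{1+x^2}}$ on $\R$, which is $1$-smooth and satisfies the Poincar\'e inequality. For all $\eps,\delta>0$ there is a mean-zero $\nu$ satisfying~\eqref{Eq:Tail} for every $\alpha\le1$ such that the standard initialization gives $\Gamma\ge1-\delta$.
\item Let $\mu=\N(0,1/\alpha)$ on $\R$ and let $\nu$ be uniform on $\{\pm R\}$. If $\pi_0\ne\pi^*$, then $\Gamma\ge1-2\eps\sqrt\alpha/R$.
\item Let $0<a<1$ and $\mu\propto|x|^a$ on $[-1,1]$, which satisfies the Poincar\'e inequality. Let $\nu$ be uniform on $\{\pm1\}$. If $\pi_0\ne\pi^*$, then $\Gamma\ge1-8\eps^{1+a}$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{Pf:Lower}.
Parts~1 and~2 show that Theorem~\ref{Thm:Main} has the right dependence on $\eps$ and $n$, and that it fails under the Poincar\'e inequality.
By part~3, the rate in Example~\ref{Ex:Logconcave} is within a factor $4$ of optimal as $\eps\to0$.
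By part~4, the exponent $2$ in the first part of Lemma~\ref{Lem:GapPI} cannot be lowered.

\section{Proofs and details}
\label{Sec:Proofs}

\subsection{Proofs for \S\ref{Sec:Review}: Isoperimetry and Sinkhorn's algorithm}

\subsubsection{Proof of Lemma~\ref{Lem:Bochner}}
\label{Pf:Bochner}

\begin{proof}
Integration by parts and the Poincar\'e inequality give
\begin{align*}
\E_\mu[\|\nabla u\|^2]=-\E_\mu[(u-\E_\mu u)\,\Lg u]\le\alpha^{-1/2}\,\E_\mu[\|\nabla u\|^2]^{1/2}\,\E_\mu[(\Lg u)^2]^{1/2},
\end{align*}
which is the first bound.
The second follows from the first and the integrated Bochner formula
\begin{align*}
\E_\mu[(\Lg u)^2]=\E_\mu[\|\nabla^2u\|_\HS^2]+\E_\mu[\ip{\nabla u}{\nabla^2f\,\nabla u}].
\end{align*}

For density, let $h\in L^2(\mu)$ be orthogonal to every $\Lg u$.
Then $m=he^{-f}$ solves $\Delta m=-\nabla\cdot(m\nabla f)$ in distributions, so $m$ and $h$ lie in the Sobolev space $W^{1,2}_{\mathrm{loc}}$.
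Hence $\E_\mu[\ip{\nabla h}{\nabla u}]=0$ for all compactly supported $u\in W^{1,2}$.
Taking $u=\chi^2h$ for a smooth cutoff $\chi$ gives $\E_\mu[\chi^2\|\nabla h\|^2]\le4\E_\mu[h^2\|\nabla\chi\|^2]$.
Letting $\chi\uparrow1$ with $\sup\|\nabla\chi\|\to0$ shows that $h$ is constant.
\end{proof}

\subsubsection{Proof of Lemma~\ref{Lem:Descent}}
\label{Pf:Descent}

\begin{proof}
Let $\pi\in\Pi(\mu,\nu)$.
By the definition of $\pi_0$,
\begin{align}\label{Eq:Initial}
\eps\KL{\pi}{\pi_0}=\E_\pi[c]+\eps\KL{\pi}{\mu\otimes\nu}+\E_\mu[\varphi_0]+\E_\nu[\psi_0].
\end{align}
This gives the first two claims for $k=0$.
The distributions $\pi_k$ and $\pi_{k+1/2}$ have the same conditionals given $y$, and $\pi_{k+1/2}$ and $\pi_{k+1}$ have the same conditionals given $x$.
Two applications of the chain rule therefore give, in $[0,\infty]$,
\begin{align*}
\KL{\pi}{\pi_k}=\KL{\nu}{\nu_k}+\KL{\mu}{\mu_k}+\KL{\pi}{\pi_{k+1}}.
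\end{align*}
Taking $\pi=\mu\otimes\nu$ shows by induction that all terms are finite for this choice.
The first two terms on the right do not depend on $\pi$, so the minimizer is the same for all $k$.
Taking $\pi=\pi^*$ gives the inequality.
\end{proof}

\subsection{Proofs for \S\ref{Sec:OneStep}: One step of Sinkhorn's algorithm}

\subsubsection{Proof of Lemma~\ref{Lem:OneStep}}
\label{Pf:OneStep}

\begin{proof}
We interpolate on a finite partition of $\Y$, where differentiation is elementary, and then refine the partition.

\emph{Step 1: The partition.}
Let $j$ be large enough that $A=\{V\le j\}$ has $\nu(A)\ge\frac12$.
Split $A$ into finitely many Borel cells $A_1,\dots,A_m$ such that $\sup_{A_i}V\le2\inf_{A_i}V$, and such that the cells of diameter greater than $1/j$ have total $\nu$-measure at most $1/j$.
This is possible because $1\le V\le j$ on $A$ and $\nu$ is tight.
The measures $\nu,\rho,w$ have the same null sets, and we discard the null cells.
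Then $q_i(x)=\pi(A_i\,|\,x)/\pi(A\,|\,x)$ is positive for $\mu$-a.e.\ $x$.

We identify $\theta\in\R^m$ with the function equal to $\theta_i$ on $A_i$.
Let $\pi^\theta$ be the Gibbs coupling defined by the measure $e^\theta\mathbf 1_A\,w$.
In particular, $\pi^0$ is obtained from $\pi$ by conditioning on $Y\in A$ separately for each $x$.
The function
\begin{align*}
\Lambda(\theta)=\E_\mu\Big[\log\sum_{i=1}^mq_i(X)\,e^{\theta_i}\Big]
\end{align*}
is smooth and convex, with
\begin{align}\label{Eq:Lambda}
\partial_i\Lambda(\theta)=\pi^\theta(Y\in A_i),
\qquad
\ip{g}{\nabla^2\Lambda(\theta)\,g}=\E_\mu\big[\Var_{\pi^\theta}(g(Y)\,|\,X)\big].
\end{align}

\emph{Step 2: The path.}
Let $a=\nabla\Lambda(0)$ and $b_i=\nu(A_i\,|\,A)$, and let $z_t=(1-t)a+tb$ for $0\le t\le1$.
These are probability vectors with positive entries.
On the hyperplane $\sum_i\theta_i=0$, the function $\Lambda(\theta)-\ip{\theta}{z_t}$ has positive definite Hessian.
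It is also coercive there, because for $\theta\neq0$ dominated convergence gives
\begin{align*}
\lim_{r\to\infty}\Lambda(r\theta)/r=\max_i\theta_i>\ip{\theta}{z_t}.
\end{align*}
Let $\theta_t$ be its minimizer.
Since $\nabla\Lambda(\theta_t)$ and $z_t$ both sum to one, we have $\nabla\Lambda(\theta_t)=z_t$.
Moreover $\theta_0=0$, and $\theta_t$ is smooth in $t$ by the implicit function theorem.

Conditioning on $\{V\le j\}$ cannot increase the mean of $V$.
Hence $\E_{\pi^0}[V]\le B$ and $\E_\nu[V\,|\,A]\le B$, and
\begin{align*}
\E_{\pi^{\theta_t}}[V]\le2\sum_iz_{t,i}\inf_{A_i}V\le2(1-t)\,\E_{\pi^0}[V]+2t\,\E_\nu[V\,|\,A]\le2B.
\end{align*}
So every $\pi^{\theta_t}$ has spectral gap at least $\gamma$.

\emph{Step 3: KL divergence along the path.}
Let $F(t)=\KL{\pi^{\theta_t}}{\pi^0}=\ip{\theta_t}{z_t}-\Lambda(\theta_t)$.
Then $F'(t)=\ip{\theta_t}{b-a}$, so $F(0)=F'(0)=0$.
Differentiating $\nabla\Lambda(\theta_t)=z_t$ gives $\nabla^2\Lambda(\theta_t)\dot\theta_t=b-a$.
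By~\eqref{Eq:Lambda} and~\eqref{Eq:Gap},
\begin{align*}
F''(t)=\ip{\dot\theta_t}{b-a}=\ip{\dot\theta_t}{\nabla^2\Lambda(\theta_t)\,\dot\theta_t}\ge\gamma\,\Var_{z_t}(\dot\theta_t).
\end{align*}
Since $b-a$ sums to zero, the Cauchy--Schwarz inequality gives
\begin{align*}
F''(t)^2=\ip{\dot\theta_t}{b-a}^2\le\Var_{z_t}(\dot\theta_t)\sum_i\frac{(b_i-a_i)^2}{z_{t,i}}.
\end{align*}
Together these imply
\begin{align*}
F''(t)\le\frac1\gamma\sum_i\frac{(b_i-a_i)^2}{z_{t,i}}=\frac1\gamma\,\frac{d^2}{dt^2}\KL{z_t}{a}.
\end{align*}
The function $\KL{z_t}{a}$ and its derivative also vanish at $t=0$.
Integrating twice yields $F(1)\le\frac1\gamma\KL{b}{a}$.
Since $a_i\ge\rho(A_i)$, data processing gives $\KL ba\le\KL{\nu_A}{\rho}$, where $\nu_A=\nu(\cdot\,|\,A)$.
Thus $\pi^{(j)}:=\pi^{\theta_1}$ satisfies
\begin{align}\label{Eq:Approx}
\KL{\pi^{(j)}}{\pi}\le\frac1\gamma\,\KL{\nu_A}{\rho}+\E_\mu\Big[\log\frac1{\pi(A\,|\,X)}\Big].
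\end{align}

\emph{Step 4: The limit $j\to\infty$.}
We have $\KL\nu\rho\le\KL{\mu\otimes\nu}{\pi}<\infty$, so $\KL{\nu_A}{\rho}\to\KL\nu\rho$ by dominated convergence.
Applying data processing to the event $A$ for each $x$ gives
\begin{align*}
\nu(A)\,\E_\mu\Big[\log\frac1{\pi(A\,|\,X)}\Big]\le\KL{\mu\otimes\nu}{\pi}+\log2<\infty.
\end{align*}
Since $\pi(A\,|\,x)\uparrow1$, the last term in~\eqref{Eq:Approx} therefore tends to zero.

The first marginal of $\pi^{(j)}$ is $\mu$.
Its second marginal agrees with $\nu_A$ on the mass of every cell, so it converges weakly to $\nu$ by our choice of diameters.
Hence the sequence $\pi^{(j)}$ is tight, and any limit point $\pi'$ lies in $\Pi(\mu,\nu)$.
Lower semicontinuity and~\eqref{Eq:Approx} give $\KL{\pi'}{\pi}\le\frac1\gamma\KL\nu\rho$.

The last claim of the lemma follows by taking $\pi=\pi_k$ and using Lemma~\ref{Lem:Descent}.
\end{proof}

\subsubsection{Proof of Lemma~\ref{Lem:Compare}}
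\label{Pf:Compare}

\begin{proof}
Since $\nabla_xc$ is bounded, $Z(x)$ is finite for every $x$, and we may differentiate under the integral sign.
Fix a bounded $g$.
Let $\bar g(x)=\E_\pi[g\,|\,x]$, let $\mathcal E=\E_\mu[\Var_\pi(g\,|\,X)]$, and let $\Sigma(x)$ be the conditional covariance matrix of $\nabla_xc(x,Y)$.
Then
\begin{align*}
\nabla\bar g(x)=-\frac1\eps\,\Cov_\pi(g,\nabla_xc\,|\,x),
\qquad
\nabla T(x)=\frac1\eps\,\Sigma(x)-\E_\pi[\nabla_x^2c\,|\,x].
\end{align*}
In particular, $\frac1\eps\Sigma\preceq\nabla T+\lambda I$.
Let $u\in C_c^\infty(\R^n)$.
By the Cauchy--Schwarz inequality, first given $x$ and then under $\mu$,
\begin{align}\label{Eq:CS}
\E_\mu[\bar g\,\Lg u]^2=\E_\mu[\ip{\nabla\bar g}{\nabla u}]^2
\le\frac{\mathcal E}{\eps^2}\,\E_\mu[\ip{\nabla u}{\Sigma\,\nabla u}]
\le\frac{\mathcal E}{\eps}\,\E_\mu[\ip{\nabla u}{(\nabla T+\lambda I)\nabla u}].
\end{align}
We remove the derivative from $T$ by integrating by parts against the $C^1$ function $\ip{T}{\nabla u}$:
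\begin{align*}
\E_\mu[\ip{\nabla u}{\nabla T\,\nabla u}]
&=-\E_\mu[\ip{T}{\nabla u}\,\Lg u]-\E_\mu[\ip{T}{\nabla^2u\,\nabla u}]\\
&\le\E_\mu[\|T\|^2\|\nabla u\|^2]^{1/2}\Big(\E_\mu[(\Lg u)^2]^{1/2}+\E_\mu[\|\nabla^2u\|_\HS^2]^{1/2}\Big)\\
&\le(1+\sqrt{1+\kappa})\,S\,\E_\mu[(\Lg u)^2].
\end{align*}
The last line uses~\eqref{Eq:Error} and Lemma~\ref{Lem:Bochner}.
The same lemma gives $\lambda\E_\mu[\|\nabla u\|^2]\le\frac\lambda\alpha\E_\mu[(\Lg u)^2]$.
So~\eqref{Eq:CS} becomes
\begin{align*}
\E_\mu[\bar g\,\Lg u]^2\le\frac K\eps\,\mathcal E\,\E_\mu[(\Lg u)^2].
\end{align*}
Letting $\Lg u\to\bar g-\E_\mu[\bar g]$ in $L^2(\mu)$ gives $\Var_\mu(\bar g)\le\frac K\eps\mathcal E$.
Therefore $\Var_\rho(g)=\mathcal E+\Var_\mu(\bar g)\le(1+\frac K\eps)\mathcal E$.
\end{proof}

\subsection{Proofs for \S\ref{Sec:LSI}: Convergence under LSI}

\subsubsection{Proof of Lemma~\ref{Lem:GapLSI}}
\label{Pf:GapLSI}

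\begin{proof}
Since $T(x)=\E_\pi[Y\,|\,x]$, Jensen's inequality gives $\E_\mu[e^{\|T\|^2/s^2}]\le e^D$.
Let $u\in C_c^\infty$.
The function $\|\nabla u\|$ is Lipschitz, and its gradient has norm at most $\|\nabla^2u\|_\HS$.
By~\eqref{Eq:DV}, LSI, and Lemma~\ref{Lem:Bochner},
\begin{align*}
\frac1{s^2}\,\E_\mu[\|T\|^2\|\nabla u\|^2]
&\le\Ent_\mu(\|\nabla u\|^2)+D\,\E_\mu[\|\nabla u\|^2]\\
&\le\frac2\alpha\,\E_\mu[\|\nabla^2u\|_\HS^2]+D\,\E_\mu[\|\nabla u\|^2]
\le\frac{2+2\kappa+D}{\alpha}\,\E_\mu[(\Lg u)^2].
\end{align*}
Now apply Lemma~\ref{Lem:Compare} with $\lambda=0$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{Lem:Monotone}}
\label{Pf:Monotone}

\begin{proof}
Let $h=(\varphi_k-\varphi^*)/\eps$ and $\beta=\eps/\tau\in(0,1]$.
We may assume $\E_\mu[e^{\beta h}]<\infty$.
Under $\pi_{k+1/2}$ we have $Y\sim\nu$, and the law of $X$ given $Y=y$ is proportional to $e^{-h(x)}\pi^*(dx\,|\,y)$.
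Since $e^{\beta h}$ increases with $h$ and $e^{-h}$ decreases, Chebyshev's association inequality gives
\begin{align*}
\E_{\mu_k}[e^{\beta h}]
=\E_\nu\left[\frac{\E_{\pi^*}[e^{\beta h}e^{-h}\,|\,Y]}{\E_{\pi^*}[e^{-h}\,|\,Y]}\right]
\le\E_\nu\big[\E_{\pi^*}[e^{\beta h}\,|\,Y]\big]=\E_\mu[e^{\beta h}].
\end{align*}
By~\eqref{Eq:Marginals} and the inequality $r^\beta\le\beta r+1-\beta$,
\begin{align*}
\E_\mu[e^{(\varphi_{k+1}-\varphi^*)/\tau}]
=\E_\mu\Big[e^{\beta h}\Big(\frac{d\mu_k}{d\mu}\Big)^\beta\Big]
\le\beta\,\E_{\mu_k}[e^{\beta h}]+(1-\beta)\,\E_\mu[e^{\beta h}]
\le\E_\mu[e^{\beta h}].
\end{align*}
The right side equals $\E_\mu[e^{(\varphi_k-\varphi^*)/\tau}]$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{Lem:Tails}}
\label{Pf:Tails}

\begin{proof}
Here $\alpha=1$, $L=\kappa$, $c(x,y)=-\ip xy$, and $\psi_0(y)=\frac12\|y\|^2$.
Then~\eqref{Eq:Sinkhorn} gives $\varphi_0(x)\le\frac12\|x\|^2$.
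By~\eqref{Eq:Tail},~\eqref{Eq:TailMu} and Jensen's inequality, if $W\sim\mu$ or $W\sim\nu$, then
\begin{align}\label{Eq:Moments}
\E[\|W\|^2]\le2n,\qquad\E[e^{\|W\|^2/t}]\le e^{2n/t}\quad\text{for }t\ge4.
\end{align}

\emph{Step 1: A consequence of smoothness.}
We have $\E_\mu[X]=0$ and $\E_\mu[\nabla f]=0$.
Translating by $v$ and using Jensen's inequality and $\nabla^2f\preceq\kappa I$,
\begin{align*}
\E_\mu[e^{\ip\theta X}]=\E_\mu\big[e^{\ip{\theta}{X+v}-f(X+v)+f(X)}\big]\ge e^{\ip\theta v-\kappa\|v\|^2/2}.
\end{align*}
The choice $v=\theta/\kappa$ gives
\begin{align}\label{Eq:MGF}
\E_\mu[e^{\ip\theta X}]\ge e^{\|\theta\|^2/2\kappa}.
\end{align}
Comparing with the upper bound $e^{\|\theta\|^2/2}$ from LSI shows that $\kappa\ge1$.

\emph{Step 2: An exponential moment of $\varphi_k$.}
Normalize the optimal potentials by $\E_\nu[\psi^*]=0$, and take the version
\begin{align*}
\varphi^*(x)=\eps\log\E_\nu[e^{(\ip xY-\psi^*(Y))/\eps}].
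\end{align*}
This function is convex and finite almost everywhere.
Hence it is finite and smooth on $\R^n$, with $\nabla\varphi^*(x)=\E_{\pi^*}[Y\,|\,x]$.
Jensen's inequality gives $\varphi^*\ge0$ and $\varphi^*(0)\le\E_\mu[\varphi^*]$.
Since $\KL{\pi^*}{\mu\otimes\nu}\ge0$, we also have $\E_\mu[\varphi^*]\le\E_{\pi^*}[\ip XY]\le2n$.
By convexity,
\begin{align*}
\varphi^*(x)\le\varphi^*(0)+\ip{\nabla\varphi^*(x)}{x}\le2n+\tfrac12\|\nabla\varphi^*(x)\|^2+\tfrac12\|x\|^2.
\end{align*}
By the Cauchy--Schwarz and Jensen inequalities and~\eqref{Eq:Moments},
\begin{align*}
\E_\mu[e^{\varphi^*/\tau}]\le e^{2n/\tau}\,\E_\nu[e^{\|Y\|^2/\tau}]^{1/2}\,\E_\mu[e^{\|X\|^2/\tau}]^{1/2}\le e^{4n/\tau}.
\end{align*}
Lemma~\ref{Lem:Monotone} and $\varphi_0-\varphi^*\le\frac12\|x\|^2$ give $\E_\mu[e^{(\varphi_k-\varphi^*)/\tau}]\le e^{n/\tau}$.
Using Cauchy--Schwarz once more,
\begin{align}\label{Eq:PhiMoment}
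\E_\mu[e^{\varphi_k/2\tau}]\le e^{5n/2\tau}\qquad\text{for all }k\ge0.
\end{align}

\emph{Step 3: Lower bounds on the potentials.}
By H\"older's inequality and~\eqref{Eq:PhiMoment},
\begin{align*}
\E_\mu\big[e^{\frac{\ip Xy}{\eps+2\tau}}\big]
\le\E_\mu\big[e^{(\ip Xy-\varphi_k)/\eps}\big]^{\frac\eps{\eps+2\tau}}\,\E_\mu\big[e^{\varphi_k/2\tau}\big]^{\frac{2\tau}{\eps+2\tau}}
\le\exp\Big(\frac{\psi_{k+1}(y)+5n}{\eps+2\tau}\Big).
\end{align*}
Combining this with~\eqref{Eq:MGF} and $\eps+2\tau\le3\tau$, we get
\begin{align*}
\psi_k(y)\ge\frac{\|y\|^2}{6\kappa\tau}-5n=\frac{2\|y\|^2}{s}-5n
\end{align*}
for $k\ge1$.
This also holds for $k=0$.
Next,~\eqref{Eq:Marginals} gives $\E_\nu[\psi_{k+1}]=\E_\nu[\psi_k]-\eps\KL{\nu}{\nu_k}$.
So by Jensen's inequality in~\eqref{Eq:Sinkhorn},
\begin{align*}
\varphi_k(x)\ge-\E_\nu[\psi_k]\ge-\E_\nu[\psi_0]\ge-n.
\end{align*}

\emph{Step 4: The tail of $\nu_k$.}
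Since $\ip xy\le\frac s4\|x\|^2+\frac1s\|y\|^2$, Step~3 gives
\begin{align*}
\eps\log\frac{d\pi_k}{d(\mu\otimes\nu)}(x,y)\le\frac s4\|x\|^2-\frac1s\|y\|^2+6n.
\end{align*}
Wherever the density of $\pi_k$ exceeds $1$, we thus have $\|y\|^2/s^2\le\frac14\|x\|^2+\frac n8$, because $s\ge48$.
Elsewhere $\pi_k\le\mu\otimes\nu$.
The first marginal of $\pi_k$ is $\mu$, so
\begin{align*}
\E_{\nu_k}[e^{\|Y\|^2/s^2}]\le e^{n/8}\,\E_\mu[e^{\|X\|^2/4}]+\E_\nu[e^{\|Y\|^2/s^2}]\le2e^n,
\end{align*}
as claimed.
\end{proof}

\subsubsection{Proof of Theorem~\ref{Thm:Main}}
\label{Pf:Main}

\begin{proof}
Replacing $(x,y,\eps)$ by $(\sqrt\alpha\,x,\sqrt\alpha\,y,\alpha\eps)$ preserves $\kappa$, the standard initialization, and all KL divergences.
So we may assume $\alpha=1$.
We use the cost $-\ip xy$ with $\psi_0=\frac12\|y\|^2$.
Then $-n\le\varphi_0\le\frac12\|x\|^2$, so the initial potentials are integrable.
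By~\eqref{Eq:Initial} and~\eqref{Eq:Moments},
\begin{align*}
\KL{\pi^*}{\pi_0}\le\KL{\mu\otimes\nu}{\pi_0}=\frac{\E_\mu[\varphi_0]+\E_\nu[\psi_0]}{\eps}\le\frac{2n}\eps.
\end{align*}

Let $\tau$ and $s$ be as in Lemma~\ref{Lem:Tails}, and set $V(y)=e^{\|y\|^2/s^2}$ and $B=2e^n$.
Then $\E_\nu[V]\le B$ and $\E_{\nu_k}[V]\le B$ for all $k$.
Since $2B\le e^{n+2}$, Lemma~\ref{Lem:GapLSI} with $D=n+2$ verifies the hypothesis of Lemma~\ref{Lem:OneStep} with gap $\frac\eps{\eps+K}$, where
\begin{align*}
K=(1+\sqrt{1+\kappa})\cdot12\kappa\tau\cdot\sqrt{n+4+2\kappa}\le60\,\tau\,\kappa^{3/2}\sqrt{n+\kappa}.
\end{align*}
Here we used $1+\sqrt{1+\kappa}\le\frac52\sqrt\kappa$ and $n+4+2\kappa\le4(n+\kappa)$.
Finally, $\eps\le\tau$ and $\eps/\tau\ge\frac14\min\{\eps,1\}$, so
\begin{align*}
\frac\eps{\eps+K}\ge\frac{\eps}{61\,\tau\,\kappa^{3/2}\sqrt{n+\kappa}}\ge\frac{\min\{\eps,1\}}{250\,\kappa^{3/2}\sqrt{n+\kappa}}.
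\end{align*}
Lemma~\ref{Lem:OneStep} now gives the stated rate.
\end{proof}

\subsection{Proofs for \S\ref{Sec:PI}: Convergence under Poincar\'e}

\subsubsection{Proof of Lemma~\ref{Lem:GapPI}}
\label{Pf:GapPI}

\begin{proof}
Fix the measure $w$ of a Gibbs coupling and a bounded $g$.
Since $c$ is Lipschitz in $x$, the kernel $\pi(\cdot\,|\,x)$ is defined for every $x\in\R^n$, and
\begin{align}\label{Eq:Ratio}
\pi(\cdot\,|\,x)\le e^{2R\|x-x'\|/\eps}\,\pi(\cdot\,|\,x').
\end{align}

For $t>0$, let $c_t(\cdot,y)=c(\cdot,y)*\N(0,tI)$.
This cost is smooth and $R$-Lipschitz in $x$, has uniformly bounded Hessian, and inherits $\lambda$-semiconcavity.
Since $|c_t-c|\le R\sqrt{nt}$, the kernel defined by $c_t$ and $w$ converges to $\pi(\cdot\,|\,x)$ in total variation, uniformly in $x$.
By~\eqref{Eq:Ratio}, the functions $\E_\pi[g\,|\,x]$ and $\E_\pi[g^2\,|\,x]$ are bounded and continuous.
Hence both sides of~\eqref{Eq:Gap} converge if we replace $c$ by $c_t$, replace $\mu$ by distributions that converge weakly to $\mu$, and let $t\to0$.

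For part~1, we keep $\mu$ and use $c_t$.
In the notation of Section~\ref{Pf:Compare}, $\|\nabla\bar g(x)\|^2\le\frac{R^2}{\eps^2}\Var_\pi(g\,|\,x)$.
The Poincar\'e inequality then gives $\Var_\rho(g)=\mathcal E+\Var_\mu(\bar g)\le(1+\frac{R^2}{\alpha\eps^2})\mathcal E$.

For part~2, we also replace $\mu$ by $\mu^t=\mu*\N(0,tI)$, with $tL<1$.
It has a smooth positive density.
It satisfies the Poincar\'e inequality with constant $\alpha_t=(\frac1\alpha+t)^{-1}$, by the standard convolution property (see~\cite{VW19}).
Write $\mu(x)=e^{L\|x\|^2/2}p(x)$ with $p$ logconcave, and let $L_t=\frac L{1-tL}$.
Completing the square,
\begin{align*}
\mu^t(z)\propto e^{L_t\|z\|^2/2}\int p(x)\exp\Big(-\frac{1-tL}{2t}\Big\|x-\frac z{1-tL}\Big\|^2\Big)\,dx.
\end{align*}
The integral is logconcave in $z$ by Pr\'ekopa's theorem, so $\mu^t$ is $L_t$-semi-logconcave.
Since $\|T\|\le R$, Lemma~\ref{Lem:Bochner} gives~\eqref{Eq:Error} with $S=R/\sqrt{\alpha_t}$.
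Apply Lemma~\ref{Lem:Compare} to $(\mu^t,c_t)$ and let $t\to0$.
\end{proof}

\subsubsection{Proof of Corollary~\ref{Cor:Perturb}}
\label{Pf:Perturb}

\begin{proof}
If two distributions satisfy $P\le CQ$, then $\Var_P(g)\le C\,\Var_Q(g)$.
Take a Gibbs coupling for $\tilde\mu$, with second marginal $\tilde\rho$.
Let $\pi$ be the Gibbs coupling for $\mu$ with the same kernel, and let $\rho$ be its second marginal.
Put $C=e^{2Rh/\eps}$.
By~\eqref{Eq:Ratio},
\begin{align*}
\tilde\rho\le CMa\,\rho,
\qquad
\E_{\tilde\mu}[\Var_\pi(g\,|\,X)]\ge\frac aC\,\E_\mu[\Var_\pi(g\,|\,X)].
\end{align*}
By Lemma~\ref{Lem:GapPI}, every Gibbs coupling for $\tilde\mu$ therefore has gap at least $\frac1{C^2M}\cdot\frac\eps{\eps+K}$.
Now apply Lemma~\ref{Lem:OneStep} to $\tilde\mu$ with $V\equiv1$.
\end{proof}

\subsection{Proofs for \S\ref{Sec:Lower}: Optimality of the rates}
\label{Pf:Lower}

In all four examples the algorithm reduces to an iteration on one real number.

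\begin{lemma}\label{Lem:TwoBlock}
Let $A\subset\Y$ have $p=\nu(A)\in(0,1)$, and suppose $q(x)=\pi^*(A\,|\,x)$ is not $\mu$-a.e.\ constant.
For $\theta\in\R$, let $\pi^\theta$ be the Gibbs coupling with kernel proportional to $e^{\theta\mathbf 1_A(y)}\pi^*(dy\,|\,x)$.
Suppose that for all $\theta$, the second marginal of $\pi^\theta$ is a mixture of $\nu(\cdot\,|\,A)$ and $\nu(\cdot\,|\,A^c)$.
If $\pi_0=\pi^{\theta_0}$ with $\theta_0\ne0$, then
\begin{align*}
\Gamma=(1-\gamma_A)^2\ge1-2\gamma_A,\qquad\text{where }\ \gamma_A=\frac{\E_\mu[q(1-q)]}{p(1-p)}.
\end{align*}
\end{lemma}

\begin{proof}
Let $q_\theta=\frac{qe^\theta}{1-q+qe^\theta}$ and $m(\theta)=\E_\mu[q_\theta]$.
One iteration maps $\pi^\theta$ to $\pi^{\Psi(\theta)}$, where
\begin{align*}
\Psi(\theta)=\theta-\log\frac{m(\theta)}{1-m(\theta)}+\log\frac p{1-p}.
\end{align*}
We have $\Psi(0)=0$ and
\begin{align*}
\Psi'(\theta)=1-\frac{\E_\mu[q_\theta(1-q_\theta)]}{m(1-m)}=\frac{\Var_\mu(q_\theta)}{m(1-m)}\in(0,1).
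\end{align*}
So $\theta_k\ne0$ for all $k$, $\theta_k\to0$, and $\theta_{k+1}/\theta_k\to1-\gamma_A$.
The claim follows from
\begin{align*}
\KL{\pi^*}{\pi^\theta}=\E_\mu[\log(1-q+qe^\theta)]-p\theta=\tfrac12\theta^2\,\E_\mu[q(1-q)]+O(|\theta|^3).\qquad\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Let $\sigma(z)=1/(1+e^{-z})$, so $\sigma'=\sigma(1-\sigma)$.

\emph{Part 1.}
Let $A$ be the sphere of radius $r=\sqrt n$, and let $\nu=\frac12\delta_0+\frac12\mathrm{Unif}(A)$.
This has mean zero and satisfies~\eqref{Eq:Tail}.
By rotation invariance, $\pi_0$ belongs to the family in Lemma~\ref{Lem:TwoBlock} and the mixture condition holds.
As $\eps\to0$, the kernel of $\pi_0$ concentrates on the nearest point of the support of $\nu$.
So $\nu_0(A)\to\mu(\|X\|^2>n/4)$, which exceeds $\frac12$ because the median of $\chi_n^2$ exceeds $n-1$.
Hence $\theta_0\ne0$ for small $\eps$.

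Let $\ell(z)=\log\E[e^{zU_1}]$, with $U$ uniform on the unit sphere.
Then $q(x)=Q(\|x\|)$, where $Q(t)=\sigma(\ell(rt/\eps)+b)$ for some $b\in\R$.
The function $\ell$ is convex and $\ell(z)/z\to1$, so there is $z_n$ with $\ell'\ge\frac12$ on $[z_n,\infty)$.
Thus $Q(1-Q)\le\frac{2\eps}rQ'$ for $t\ge z_n\eps/r$.
The density of $\|X\|$ is at most $1$, and $\int_0^\infty Q'\le1$.
Therefore
\begin{align*}
\gamma_A=4\,\E_\mu[q(1-q)]\le\frac{8\eps}r+\mu(\|X\|\le z_n\eps/r).
\end{align*}
For fixed $n\ge2$ the last term is $O(\eps^n)$, so $\gamma_A\le9\eps/\sqrt n$ for small $\eps$.

\emph{Part 2.}
The distribution $\mu$ is logconcave, so it satisfies the Poincar\'e inequality.
For large $r$, let $p=e^{-r^2}$ and $\nu=(1-p)\delta_{-pr}+p\,\delta_{(1-p)r}$, and let $A$ be the right atom.
As $r\to\infty$ we have $\E_\nu[e^{Y^2/4}]\to1$, so~\eqref{Eq:Tail} holds.
For $x\ge(\frac12+\eps)r$ we have $\pi_0(A\,|\,x)\ge\frac12$.
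Hence $\nu_0(A)=\Omega(e^{-(1/2+\eps)r})$, which exceeds $p$ for large $r$, and so $\theta_0\ne0$.
Now $q(x)=\sigma(rx/\eps+b)$ for some $b$, and $|f'|\le1$.
Integration by parts gives
\begin{align*}
\E_\mu[q(1-q)]=\frac\eps r\,\E_\mu[q']=\frac\eps r\,\E_\mu[qf']\le\frac{\eps p}r.
\end{align*}
So $\gamma_A\le2\eps/r$, which tends to zero as $r\to\infty$.

\emph{Parts 3 and 4.}
Let $A=\{R\}$, with $R=1$ in part~4.
By symmetry $q(x)=\sigma(2Rx/\eps)$, so $\gamma_A=\E_\mu[\cosh^{-2}(RX/\eps)]$.
In part~3 this is at most $\sqrt{\frac{\alpha}{2\pi}}\cdot\frac{2\eps}R\le\frac{\eps\sqrt\alpha}R$.
In part~4 it is at most $\eps^{1+a}\int_\R|z|^a\cosh^{-2}(z)\,dz\le4\eps^{1+a}$.
The Poincar\'e inequality in part~4 follows from $|g(x)-g(0)|^2\le\int_{-1}^1|t|^{-a}dt\int_{-1}^1g'(t)^2|t|^a\,dt$.
\end{proof}

\section{Discussion}
\label{Sec:Disc}

We have shown that Sinkhorn's algorithm converges at a rate of order $\eps$ when one marginal satisfies isoperimetry and a Hessian bound, and the other satisfies only a tail bound.
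The dependence on $\eps$ and on the dimension is optimal in this class.
We do not expect the powers of $\kappa$ in Theorem~\ref{Thm:Main} to be tight.
One factor of $\kappa$ comes from Lemma~\ref{Lem:Tails}, which is also the reason we fix the initialization and need an upper bound on $\nabla^2f$.
It would be interesting to remove these restrictions, as we could for Lipschitz costs.

Our lower bound with $\sqrt n$ uses a second marginal with disconnected support.
For smooth and strongly logconcave marginals, the rate of~\cite{CCGT24} is dimension-free, and Theorem~\ref{Thm:Main} does not recover this.
We do not know whether the rate is dimension-free when \emph{both} marginals are smooth and satisfy LSI.

Finally, Lemma~\ref{Lem:OneStep} uses no geometry.
It reduces the global convergence of Sinkhorn's algorithm to spectral gaps of Gibbs samplers, so tools from the theory of Markov chains may give sharp rates in other settings, such as manifolds, graphs, or empirical measures too sparse for Corollary~\ref{Cor:Perturb}.

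{\small
\begin{thebibliography}{99}

\bibitem{AWR17} J.~Altschuler, J.~Weed, and P.~Rigollet. Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration. In \emph{NeurIPS}, 2017.

\bibitem{AJKPV22} N.~Anari, V.~Jain, F.~Koehler, H.~T. Pham, and T.-D. Vuong. Entropic independence: Optimal mixing of down-up random walks. In \emph{STOC}, 2022.

\bibitem{AKL22} P.-C. Aubin-Frankowski, A.~Korba, and F.~L\'eger. Mirror descent with relative smoothness in measure spaces, with application to Sinkhorn and EM. In \emph{NeurIPS}, 2022.

\bibitem{BGL14} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BC13} F.~Barthe and D.~Cordero-Erausquin. Invariances in variance estimates. \emph{Proc. London Math. Soc.}, 106, 2013.

\bibitem{Ber20} R.~J. Berman. The Sinkhorn algorithm, parabolic optimal transport and geometric Monge--Amp\`ere equations. \emph{Numer. Math.}, 145, 2020.

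\bibitem{BKL26} P.~Bizeul, B.~Klartag, and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.

\bibitem{Car22} G.~Carlier. On the linear convergence of the multimarginal Sinkhorn algorithm. \emph{SIAM J. Optim.}, 32, 2022.

\bibitem{CE22} Y.~Chen and R.~Eldan. Localization schemes: A framework for proving mixing bounds for Markov chains. In \emph{FOCS}, 2022.

\bibitem{CGP16} Y.~Chen, T.~Georgiou, and M.~Pavon. Entropic and displacement interpolation: A computational approach using the Hilbert metric. \emph{SIAM J. Appl. Math.}, 76, 2016.

\bibitem{CELSZ22} S.~Chewi, M.~A. Erdogdu, M.~Li, R.~Shen, and M.~Zhang. Analysis of Langevin Monte Carlo from Poincar\'e to log-Sobolev. In \emph{COLT}, 2022.

\bibitem{CCGT24} A.~Chiarini, G.~Conforti, G.~Greco, and L.~Tamanini. A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm. arXiv:2412.09235, 2024.

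\bibitem{CDV24} L.~Chizat, A.~Delalande, and T.~Va\v{s}kevi\v{c}ius. Sharper exponential convergence rates for Sinkhorn's algorithm in continuous settings. arXiv:2407.01202, 2024.

\bibitem{CDG23} G.~Conforti, A.~Durmus, and G.~Greco. Quantitative contraction rates for Sinkhorn algorithm: Beyond bounded costs and compact marginals. arXiv:2304.04451, 2023.

\bibitem{CFM04} D.~Cordero-Erausquin, M.~Fradelizi, and B.~Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.}, 214, 2004.

\bibitem{Csi75} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.}, 3, 1975.

\bibitem{Cut13} M.~Cuturi. Sinkhorn distances: Lightspeed computation of optimal transport. In \emph{NeurIPS}, 2013.

\bibitem{DTHD21} V.~De~Bortoli, J.~Thornton, J.~Heng, and A.~Doucet. Diffusion Schr\"odinger bridge with applications to score-based generative modeling. In \emph{NeurIPS}, 2021.

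\bibitem{Del22} A.~Delalande. Nearly tight convergence bounds for semi-discrete entropic optimal transport. In \emph{AISTATS}, 2022.

\bibitem{DM23} A.~Delalande and Q.~M\'erigot. Quantitative stability of optimal transport maps under variations of the target measure. \emph{Duke Math. J.}, 172, 2023.

\bibitem{Eck25} S.~Eckstein. Hilbert's projective metric for functions of bounded growth and exponential convergence of Sinkhorn's algorithm. \emph{Probab. Theory Related Fields}, 2025.

\bibitem{FL89} J.~Franklin and J.~Lorenz. On the scaling of multidimensional matrices. \emph{Linear Algebra Appl.}, 114/115, 1989.

\bibitem{GN22} P.~Ghosal and M.~Nutz. On the convergence rate of Sinkhorn's algorithm. arXiv:2212.06000, 2022.

\bibitem{Kla23} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inveniendi Analytica}, 2023.

\bibitem{Leg21} F.~L\'eger. A gradient descent perspective on Sinkhorn. \emph{Appl. Math. Optim.}, 84, 2021.

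\bibitem{Nutz} M.~Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.

\bibitem{PW60} L.~E. Payne and H.~F. Weinberger. An optimal Poincar\'e inequality for convex domains. \emph{Arch. Rational Mech. Anal.}, 5, 1960.

\bibitem{PC19} G.~Peyr\'e and M.~Cuturi. Computational optimal transport. \emph{Found. Trends Mach. Learn.}, 11, 2019.

\bibitem{Sin67} R.~Sinkhorn. Diagonal equivalence to matrices with prescribed row and column sums. \emph{Amer. Math. Monthly}, 74, 1967.

\bibitem{VW19} S.~S. Vempala and A.~Wibisono. Rapid convergence of the Unadjusted Langevin Algorithm: Isoperimetry suffices. In \emph{NeurIPS}, 2019. Full version: arXiv:1903.08568.

\end{thebibliography}
}

\end{document}
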